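\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\btt}{\tilde{\mathbf{t}}}
\newcommand{\bst}{\tilde{\mathbf{s}}}
\newcommand{\but}{\tilde{\mathbf{u}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
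\newtheorem{Lemma}[Theorem]{Lemma}

\title{2-BKP and Mixed BKP for the Kontsevich Matrix Model\\ with Arbitrary Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borot and Wulkenhaar showed that, for a fixed external matrix of even size, the Kontsevich model with arbitrary potential is a BKP tau-function of the odd couplings. We prove a bilinear formula that relates two different external matrices of any sizes. It settles their 2-BKP conjecture. The 2-BKP equations hold in Miwa form for every potential, whereas a tau-function that is a power series in both sets of times exists exactly when the Taylor series of the potential is odd, up to a constant. For every potential, the quartic one included, the model is a tau-function of a mixed BKP hierarchy, whose additional times are the power sums of the external matrix or the even couplings. We also express the correlators, in all genera, through a single kernel.

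\medskip\noindent
\emph{Key words:} BKP hierarchy; matrix models; Pfaffians; Miwa variables

\noindent
\emph{2020 Mathematics Subject Classification:} 37K10; 15A15; 15B52
\end{abstract}

\section{The formulae}\label{S1}

\subsection{The model}

Fix a measurable function $V_0\colon\mathbb{R}\to\mathbb{C}$ and a number $\lambda_*\geq0$ such that
\[
\int_{\mathbb{R}}|x|^k\,\bigl|\ee^{-\frac12\lambda_*x^2+V_0(x)}\bigr|\,\dd x<\infty\qquad\text{for all }k\geq0 .
\]
For any family of times write $\xi(\bt,x)=\sum_kt_kx^k$. The times $\bt=(t_1,t_3,t_5,\dots)$ are formal, and $V_{\bt}=V_0+\xi(\bt,\cdot)$. Except in Theorem~\ref{th:2BKP}, a series $\sum_{k\geq1}v_kx^k$ with formal coefficients may be added to $V_0$.

A \emph{spectrum} is a list $\bl=(\lambda_1,\dots,\lambda_N)$ of positive numbers $\lambda_i\geq\lambda_*$. It is \emph{simple} if its entries are distinct. The symbols $\cup$ and $\setminus$ append and delete entries of a list, and $[n]=\{1,\dots,n\}$. Let $\Lambda=\operatorname{diag}(\bl)$, and let $\dd H=\prod_i\dd H_{ii}\prod_{i<j}\dd\operatorname{Re}H_{ij}\,\dd\operatorname{Im}H_{ij}$ on the space $\mathcal{H}_N$ of Hermitian matrices. We study
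\begin{align}
I(\bl;\bt)&=(2\pi)^{-\frac{N(N-1)}2}\int_{\mathcal{H}_N}\dd H\,\ee^{\Tr(-\frac12\Lambda H^2+V_{\bt}(H))},\nonumber\\
Z(\bl;\bt)&=\prod_i\sqrt{\frac{\lambda_i}{2\pi}}\;\prod_{i<j}(\lambda_i+\lambda_j)\;I(\bl;\bt)=\mathbb{E}\bigl[\ee^{\Tr V_{\bt}(H)}\bigr].\label{Zdef}
\end{align}
Here $\mathbb{E}$ is the mean for the Gaussian law proportional to $\ee^{-\frac12\Tr\Lambda H^2}\dd H$, so that $\mathbb{E}|H_{ij}|^2=2/(\lambda_i+\lambda_j)$. Both $I$ and $Z$ equal $1$ for $N=0$. Their coefficients are smooth symmetric functions of $\bl$.

Put $[z^{-1}]=\bigl(\frac1z,\frac1{3z^3},\frac1{5z^5},\dots\bigr)$ and let $\Res$ extract the coefficient of $\dd z/z$. For two series $F$, $G$ in $\bt$, set
\[
\mathcal{B}(F,G)=\Res\frac{\dd z}{z}\,\ee^{\xi(\bt-\btt,z)}F\bigl(\bt-2[z^{-1}]\bigr)\,G\bigl(\btt+2[z^{-1}]\bigr).
\]
This pairing preserves the total weight if $t_k$ and $\tilde t_k$ have weight $k$, so each of its coefficients is a finite sum. The BKP hierarchy \cite{DJKM} is the equation $\mathcal{B}(F,F)=F(\bt)F(\btt)$.

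For even $N$ and real continuous $V_0$, Borot and Wulkenhaar wrote $Z(\bl;\bt)$ as a Pfaffian and showed that it solves this equation \cite[Theorem~1.1 and Corollary~1.2]{BW}. In their result $\bl$ is a fixed parameter. Our purpose is to include $\bl$ in the integrable structure.

\subsection{Exchange formula}

We use the notations
\[
P(\bx)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j},\qquad
c_p(\bl,\bmu)=\prod_{i\neq p}\frac{\lambda_i+\lambda_p}{\lambda_i-\lambda_p}\;\prod_j\frac{\mu_j-\lambda_p}{\mu_j+\lambda_p}.
\]
The main result computes the pairing of two partition functions by moving one eigenvalue from one external matrix to the other.

\begin{Theorem}\label{th:main}
For simple spectra $\bl$ and $\bmu$ of any lengths $N,M\geq0$,
\begin{align}
\mathcal{B}\bigl(Z(\bl;\cdot),Z(\bmu;\cdot)\bigr)={}&(-1)^{N+M}Z(\bl;\bt)\,Z(\bmu;\btt)\nonumber\\
&+2\sum_{p=1}^Nc_p(\bl,\bmu)\,Z(\bl\setminus\lambda_p;\bt)\,Z(\bmu\cup\lambda_p;\btt)\nonumber\\
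&+2\sum_{q=1}^Mc_q(\bmu,\bl)\,Z(\bl\cup\mu_q;\bt)\,Z(\bmu\setminus\mu_q;\btt).\label{exchange}
\end{align}
\end{Theorem}

The proof, in Section~\ref{S2}, symmetrises a rational identity before integrating it, and so needs no principal values. The cases $\bmu=\bl$ and $\btt=\bt$ give the two parts of the next statement.

\begin{Corollary}\label{cor}
\begin{enumerate}
\item[{\rm(a)}] For every spectrum $\bl$, of even or odd length, $Z(\bl;\bt)$ is a BKP tau-function.
\item[{\rm(b)}] For every spectrum $\bnu$ and every simple spectrum $\bl$ of length $n\geq1$,
\[
Z(\bnu;\bt)^{\lceil n/2\rceil-1}\,P(\bl)\,Z(\bnu\cup\bl;\bt)=\Pf A,\qquad
A_{ij}=\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\,Z(\bnu\cup\lambda_i\cup\lambda_j;\bt).
\]
For odd $n$, the matrix $A$ has an additional index $0$, with $A_{0j}=-A_{j0}=Z(\bnu\cup\lambda_j;\bt)$.
\end{enumerate}
\end{Corollary}

Up to a change of basis, the Pfaffian formula of \cite{BW} is the case $\bnu=\varnothing$, $n$ even.

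\subsection{2-BKP hierarchy}

Let $\bs=(s_1,s_3,\dots)$ be a second family of odd times. A series $\tau\in\mathbb{C}[[\bt,\bs]]$ is a 2-BKP tau-function if
\begin{multline}\label{2BKP}
\Res\frac{\dd z}{z}\,\ee^{\xi(\bt-\btt,z)}\tau\bigl(\bt-2[z^{-1}],\bs\bigr)\tau\bigl(\btt+2[z^{-1}],\bst\bigr)\\
=\Res\frac{\dd z}{z}\,\ee^{\xi(\bs-\bst,z)}\tau\bigl(\bt,\bs-2[z^{-1}]\bigr)\tau\bigl(\btt,\bst+2[z^{-1}]\bigr).
\end{multline}
It is conjectured in \cite[Section~4.2]{BW} that, for any $V_0$, the partition function is such a tau-function evaluated at
\[
\bs(\bl)=2\sum_i[\lambda_i^{-1}],\qquad\text{that is,}\qquad s_k=\tfrac2k\Tr\Lambda^{-k}.
\]
The case $V_0=0$ is proved there. The origin $\bs=0$ corresponds to $\Lambda=\infty$. We therefore say that a function $F(\bl;\bt)$ is \emph{represented in size $N$} by $\tau\in\mathbb{C}[[\bt,\bs]]$ if, for all $\bl\in\mathbb{R}_{>0}^N$, each $\bt$-coefficient of $F(L\bl;\bt)$ has the corresponding coefficient of $\tau(\bt,\bs(L\bl))$ as its asymptotic expansion when $L\to+\infty$.

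\begin{Theorem}\label{th:2BKP}
\begin{enumerate}
\item[{\rm(a)}] A series $\tau\in\mathbb{C}[[\bt,\bs]]$ satisfies \eqref{2BKP} if and only if \eqref{exchange} holds with $\tau(\bt,\bs(\bl))$ in place of $Z(\bl;\bt)$, for all $N,M$ and in each degree of homogeneity in $(\bl,\bmu)$.
\item[{\rm(b)}] Let $V_0$ be smooth near $0$, with $V_0(0)=0$. The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $V_0^{(2m)}(0)=0$ for all $m\geq1$.
\item[{\rm(ii)}] One $2$-BKP tau-function represents $Z(\bl;\bt)$ in all sizes.
\item[{\rm(iii)}] Some series in $\mathbb{C}[[\bt,\bs]]$ represents $Z(\bl;\bt)/Z(\bl;\mathbf{0})$ in some size $N\geq2$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

By (a), formula \eqref{exchange} is the whole 2-BKP hierarchy written in Miwa variables. In this form the conjecture is true for every potential, by Theorem~\ref{th:main}. As a statement on power series, which is the sense of \cite[Theorem~4.1]{BW}, it is false in general. By (b) it fails for $V_0(x)=-gx^4$, $g>0$, in every size $N\geq2$, and no normalising factor depending on $\Lambda$ repairs it.

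\subsection{Mixed BKP hierarchy}

To obtain differential equations for every potential, we expand at a finite value of $\Lambda$. Let $\mathcal{F}$ be the linear span of the functions $x^{2k}\ee^{-\frac12\lambda x^2}$ with $k\in\mathbb{Z}_{\geq0}$ and $\lambda\geq\lambda_*$. For $\bff=(f_1,\dots,f_N)\in\mathcal{F}^N$ define
\begin{equation}\label{Tdef}
T(\bff;\bt)=\frac1{N!}\int_{\mathbb{R}^N}P(\bx)\det_{i,j\in[N]}\bigl(f_i(x_j)\bigr)\prod_{j=1}^N\ee^{V_{\bt}(x_j)}\dd x_j,\qquad T(\varnothing;\bt)=1.
\end{equation}
The integral converges absolutely, see Section~\ref{S21}.

Choose distinct numbers $a_1,\dots,a_r\geq\lambda_*$ and constants $(\kappa_k)_{k\geq0}$. Attach to $a_\alpha$ the formal times $\bu^\alpha=(u^\alpha_1,u^\alpha_2,u^\alpha_3,\dots)$, and let $\bu=(\bu^1,\dots,\bu^r)$. With $\ee^{\xi(\bu^\alpha,\zeta)}=\sum_jh_j(\bu^\alpha)\zeta^j$, put
\begin{align*}
f_{\alpha,k}(x)&=\ee^{-\frac12a_\alpha x^2}\sum_{j\geq0}h_j(\bu^\alpha)\,\kappa_{k+j}\,x^{2(k+j)},\\
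\tau_{\bn}(\bt,\bu)&=T\bigl(f_{1,n_1-1},\dots,f_{1,0},\ \dots,\ f_{r,n_r-1},\dots,f_{r,0};\bt\bigr)
\end{align*}
for $\bn\in\mathbb{Z}_{\geq0}^r$, and $\tau_{\bn}=0$ for the other $\bn\in\mathbb{Z}^r$. We write $|\bn|=\sum_\alpha n_\alpha$ and $\mathbf{e}_\alpha$ for the unit vectors. The shift $\{z^{-1}\}=\bigl(\frac1z,\frac1{2z^2},\frac1{3z^3},\dots\bigr)$ is denoted $\{z^{-1}\}_\alpha$ when it acts on $\bu^\alpha$.

\begin{Theorem}\label{th:mixed}
For all $\bn,\bmm\in\mathbb{Z}_{\geq0}^r$,
\begin{align}
&\Res\frac{\dd z}{z}\,\ee^{\xi(\bt-\btt,z)}\tau_{\bn}\bigl(\bt-2[z^{-1}],\bu\bigr)\tau_{\bmm}\bigl(\btt+2[z^{-1}],\but\bigr)-(-1)^{|\bn|+|\bmm|}\tau_{\bn}(\bt,\bu)\tau_{\bmm}(\btt,\but)\nonumber\\
&\qquad=2\sum_{\alpha=1}^r(-1)^{\sum_{\beta<\alpha}(n_\beta+m_\beta)}\sum_{\pm}\Res\dd z\,z^{\pm(n_\alpha-m_\alpha)-2}\,\ee^{\pm\xi(\bu^\alpha-\but^\alpha,z)}\nonumber\\
&\qquad\qquad\times\tau_{\bn\mp\mathbf{e}_\alpha}\bigl(\bt,\bu\mp\{z^{-1}\}_\alpha\bigr)\,\tau_{\bmm\pm\mathbf{e}_\alpha}\bigl(\btt,\but\pm\{z^{-1}\}_\alpha\bigr).\label{mixed}
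\end{align}
Moreover, let $\bl$ consist of the consecutive blocks $(a_\alpha-\epsilon_{\alpha,i})_{i\in[n_\alpha]}$, $\alpha\in[r]$. Let $\Delta'(\bl)$ be the product of $\lambda_j-\lambda_i$ over the pairs $i<j$ lying in different blocks.
\begin{enumerate}
\item[{\rm(a)}] If $\kappa_k=1/(2^kk!)$ and $u^\alpha_k=\frac1k\sum_i\epsilon_{\alpha,i}^k$, then $\tau_{\bn}(\bt,\bu)$ is the Taylor series of $\Delta'(\bl)\,I(\bl;\bt)$ in the $\epsilon_{\alpha,i}$.
\item[{\rm(b)}] If $\kappa_k=1$, $u^\alpha_k=t_{2k}$ for all $\alpha$, and all $\epsilon_{\alpha,i}$ vanish, then
\[
\tau_{\bn}(\bt,\bu)=\Bigl(\prod_{\alpha=1}^r\prod_{k=0}^{n_\alpha-1}2^kk!\Bigr)\Delta'(\bl)\,I(\bl;\bt),
\]
where $I$ is computed with $V_0(x)+\sum_{k\geq1}t_{2k}x^{2k}$ in place of $V_0(x)$.
\end{enumerate}
\end{Theorem}

We call \eqref{mixed} the \emph{mixed BKP hierarchy}. It has one neutral and $r$ charged components, in the terminology of Kac and van de Leur \cite{KL1,KL2}. For $r=1$ and $\btt=\bt$ it is their large BKP hierarchy. Thus, at fixed potential, $I(\bl;\bt)$ is a large BKP tau-function of the size $N$ and the times $u_k=\frac1k\Tr(a-\Lambda)^k$, where $a=a_1$. For $V_0(x)=-gx^4$ one may take $a=0$. This gives the quartic model a hierarchy in the traces of powers of its external matrix, as sought by Hock, Lindner and Wulkenhaar \cite{HLW}. Part (b) turns all polynomial deformations of the potential, even and odd, into flows of one hierarchy.

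For $r=1$, the cases $(n,m)=(N,N)$ and $(N+1,N-1)$ contain the Hirota equations
\begin{align*}
D_{t_1}D_{u_1}\,\tau_N\cdot\tau_N&=2D_{t_1}\,\tau_{N+1}\cdot\tau_{N-1},\\
\bigl(D_{u_1}^4+3D_{u_2}^2-4D_{u_1}D_{u_3}\bigr)\,\tau_N\cdot\tau_N&=24\,\tau_{N+2}\,\tau_{N-2},
\end{align*}
where $D_xF\cdot G=F_xG-FG_x$. They can be checked by hand in case (a) for $V_0=0$, $N\geq4$ and $\bt=(t_1,0,\dots)$. Then
\[
\tau_N=(4\pi)^{\frac N2}\,\ee^{\frac12t_1^2\Tr\Lambda^{-1}}\prod_{i,j}(\lambda_i+\lambda_j)^{-\frac12}.
\]
At $\bu=0$, both sides of the first equation are $2t_1a^{-2}\tau_N^2$. At $\bu=0$ and $t_1=0$, the second one reads $12+36-24=24$ in units of $(2a)^{-4}\tau_N^2$.

\subsection{Correlators}

Now take $V_0=\sum_{k\geq1}v_kx^k$ purely formal and $\bt=0$. By Wick's theorem, each coefficient of $Z$ is a finite linear combination, independent of $N$, of sums $\sum_{i_1,\dots,i_F}R(\lambda_{i_1},\dots,\lambda_{i_F})$. There is one index for each face of a ribbon graph, and $R$ has one factor $2/(\lambda_i+\lambda_j)$ for each edge. For a finitely supported complex measure $\rho$ on $\mathbb{R}_{>0}$, define $Z(\rho)$ by replacing these sums with $\int R\,\dd\rho^{\otimes F}$. The matrix model is the case $\rho=\sum_i\delta_{\lambda_i}$. For real $z\neq0$ put $\hat\delta_z=\operatorname{sgn}(z)\,\delta_{|z|}$, and define
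\begin{align*}
\mathcal{K}(z,w)&=\frac{z-w}{z+w}\,\frac{Z(\rho+\hat\delta_z+\hat\delta_w)}{Z(\rho)},\\
W_n(\lambda_1,\dots,\lambda_n)&=\prod_{i=1}^n\partial_{\lambda_i}\partial_{\eta_i}\ \ln Z\Bigl(\rho+\sum_{i=1}^n\eta_i\delta_{\lambda_i}\Bigr)\Big|_{\eta_1=\dots=\eta_n=0}.
\end{align*}

\begin{Theorem}\label{th:corr}
For even $n$ and non-zero reals $z_1,\dots,z_n$ with distinct absolute values,
\begin{equation}\label{Fay}
P(\bz)\,\frac{Z(\rho+\hat\delta_{z_1}+\dots+\hat\delta_{z_n})}{Z(\rho)}=\Pf_{i,j\in[n]}\mathcal{K}(z_i,z_j).
\end{equation}
For any $n\geq2$ and distinct $\lambda_1,\dots,\lambda_n>0$,
\begin{equation}\label{cycles}
W_n+\frac{\delta_{n,2}}{(\lambda_1-\lambda_2)^2}+\frac{\delta_{n,2}}{(\lambda_1+\lambda_2)^2}
=\frac{(-1)^{n-1}}2\sum_{\sigma}\ \sum_{z_i=\pm\lambda_i}\ \prod_{i=1}^n\frac{\mathcal{K}(z_i,-z_{\sigma(i)})}{2z_i},
\end{equation}
where $\sigma$ runs over the $n$-cycles in $\mathfrak{S}_n$.
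\end{Theorem}

The substitution $v_k\to\hbar^{k/2-1}v_k$, $\rho\to\rho/\hbar$ gives graphs of genus $g$ the weight $\hbar^{2g-2+n}$ in $W_n$, so \eqref{cycles} is an identity in all genera. For the quartic potential, its left-hand side is, up to normalisation, the perturbative series of the correlator $\Omega_n$ of \cite{BHW}.

\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor}}\label{S2}

\subsection{Preliminaries}\label{S21}

As in \cite[Lemma~2.1]{BW}, convergence comes from divided differences. Write $f_i\in\mathcal{F}$ as $f_i(x)=\ee^{-\frac12\lambda_*x^2}b_i(x^2)$. Every derivative of $b_i$ grows at most polynomially on $\mathbb{R}_{\geq0}$. Column operations give
\[
\det\bigl(b_i(y_j)\bigr)=\prod_{i<j}(y_j-y_i)\,\det\bigl(b_i[y_1,\dots,y_j]\bigr),
\]
and the divided difference $b_i[y_1,\dots,y_j]$ is bounded by the supremum of $|b_i^{(j-1)}|$ on $[0,\max_ky_k]$. For $y_j=x_j^2$, the Vandermonde product cancels the denominator of $P(\bx)$. Hence, for some $C$ and $d$,
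\begin{equation}\label{bound}
\bigl|P(\bx)\det\bigl(f_i(x_j)\bigr)\bigr|\leq C\prod_j(1+|x_j|)^d\,\ee^{-\frac12\lambda_*x_j^2}.
\end{equation}
So every coefficient of \eqref{Tdef} converges absolutely, and $T$ is multilinear and alternating in $\bff$. The bound is locally uniform in the exponents $\lambda$ occurring in the $f_i$. We may therefore differentiate in these exponents under the integral.

Diagonalisation of $H$ and the Harish-Chandra--Itzykson--Zuber formula give
\begin{equation}\label{HCIZ}
T\bigl(\ee^{-\frac12\lambda_1x^2},\dots,\ee^{-\frac12\lambda_Nx^2};\bt\bigr)=\prod_{i<j}(\lambda_j-\lambda_i)\,I(\bl;\bt)
=\prod_i\sqrt{\frac{2\pi}{\lambda_i}}\;\prod_{i<j}\frac{\lambda_j-\lambda_i}{\lambda_j+\lambda_i}\;Z(\bl;\bt).
\end{equation}
This is \cite[equation~(2.1)]{BW} with the constants collected. Its derivation does not use the parity of $N$. It applies to complex $V_0$ because the matrix integral converges absolutely, thanks to $\Tr\Lambda H^2\geq\lambda_*\Tr H^2$. If $\bl$ has a repeated entry, all members of \eqref{HCIZ} vanish.

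\subsection{A rational identity}

Put $P_{\bt}(\bx)=P(\bx)\prod_i\ee^{\xi(\bt,x_i)}$. For even $N=M$, the next lemma appears in fermionic form in \cite[Lemma~3.1]{BW}.

\begin{Lemma}\label{lem:res}
If $x_1,\dots,x_N,y_1,\dots,y_M$ are non-zero reals with distinct absolute values, then
\begin{align}
\mathcal{B}\bigl(P_\bullet(\bx),P_\bullet(\by)\bigr)={}&(-1)^{N+M}P_{\bt}(\bx)P_{\btt}(\by)+2\sum_{p=1}^N(-1)^{p-1}P_{\bt}(\bx\setminus x_p)P_{\btt}(x_p,\by)\nonumber\\
&+2\sum_{q=1}^M(-1)^{q-1}P_{\bt}(y_q,\bx)P_{\btt}(\by\setminus y_q).\label{rational}
\end{align}
\end{Lemma}

\begin{proof}
The series $\ee^{-2\xi([z^{-1}],x)}$ is the expansion of $\frac{z-x}{z+x}$ at $z=\infty$. So the left-hand side is $P_{\bt}(\bx)P_{\btt}(\by)$ times the coefficient of $\dd z/z$ in the expansion at infinity of
\[
\frac{\dd z}z\,\ee^{\xi(\bt-\btt,z)}\prod_i\frac{z-x_i}{z+x_i}\prod_j\frac{z+y_j}{z-y_j}.
\]
Each coefficient of this form in $\bt,\btt$ is rational in $z$. We must therefore add its residues at the finite poles. The residue at $0$ is $(-1)^{N+M}$. The residue at $-x_p$ is
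\[
2\,\ee^{\xi(\btt-\bt,x_p)}\prod_{i\neq p}\frac{x_p+x_i}{x_p-x_i}\prod_j\frac{x_p-y_j}{x_p+y_j}
=2(-1)^{p-1}\frac{P_{\bt}(\bx\setminus x_p)P_{\btt}(x_p,\by)}{P_{\bt}(\bx)P_{\btt}(\by)}.
\]
The form is unchanged by $z\to-z$ together with $(\bx,\bt)\leftrightarrow(\by,\btt)$, which gives the residue at $y_q$.
\end{proof}

\subsection{Symmetrisation}

\begin{Lemma}\label{lem:T}
For $\bff\in\mathcal{F}^N$ and $\bg\in\mathcal{F}^M$,
\begin{align}
\mathcal{B}\bigl(T(\bff;\cdot),T(\bg;\cdot)\bigr)={}&(-1)^{N+M}T(\bff;\bt)T(\bg;\btt)+2\sum_{p=1}^N(-1)^{p-1}T(\bff\setminus f_p;\bt)T(f_p,\bg;\btt)\nonumber\\
&+2\sum_{q=1}^M(-1)^{q-1}T(g_q,\bff;\bt)T(\bg\setminus g_q;\btt).\label{Texchange}
\end{align}
\end{Lemma}

\begin{proof}
Put $\bw=(\bx,\by)$ and $(\phi_1,\dots,\phi_{N+M})=(\bff,\bg)$. Multiply \eqref{rational} by $\prod_k\phi_k(w_k)\ee^{V_0(w_k)}$ and take the coefficient of a monomial in the formal variables. Both sides become finite linear combinations of functions
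\[
\Phi(\bw)=P(\bw_J)Q(\bw_J)\;P(\bw_{J'})Q'(\bw_{J'})\prod_k\phi_k(w_k)\ee^{V_0(w_k)}.
\]
Here $J$, $J'$ are complementary ordered subsets of $[N+M]$, the polynomials $Q$, $Q'$ are symmetric, and only the non-formal part of $V_0$ remains.

In general $\Phi$ is not integrable. However, $P$ is antisymmetric, so averaging $\Phi$ over the permutations of the variables that preserve $J$ and $J'$ replaces $\prod_k\phi_k(w_k)$ by
\[
\frac1{|J|!}\det_{k,l\in J}\bigl(\phi_k(w_l)\bigr)\cdot\frac1{|J'|!}\det_{k,l\in J'}\bigl(\phi_k(w_l)\bigr).
\]
By \eqref{bound}, this partial average is integrable. The average of $\Phi$ over the full group $\mathfrak{S}_{N+M}$ is also the full average of the partial average. Hence it is integrable and has the same integral.

The identity holds on a symmetric set of full measure. We average it over $\mathfrak{S}_{N+M}$ and then integrate over $\mathbb{R}^{N+M}$. By the above, each term factorises into two integrals of the form \eqref{Tdef}, the function $\phi_k$ going to the factor that contains $w_k$. The result is \eqref{Texchange}.
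\end{proof}

To prove Theorem~\ref{th:main}, take $f_i=\ee^{-\frac12\lambda_ix^2}$ and $g_j=\ee^{-\frac12\mu_jx^2}$, and insert \eqref{HCIZ}. The square roots are the same in all terms. The product $\Pi(\bl)=\prod_{i<j}\frac{\lambda_j-\lambda_i}{\lambda_j+\lambda_i}$ satisfies
\[
(-1)^{p-1}\,\Pi(\bl\setminus\lambda_p)\,\Pi(\lambda_p,\bmu)=c_p(\bl,\bmu)\,\Pi(\bl)\,\Pi(\bmu).
\]
Division by $\Pi(\bl)\Pi(\bmu)\neq0$ gives \eqref{exchange}.\qed

\subsection{Pfaffian expression}

We have $c_p(\bl,\bl)=0$. This proves Corollary~\ref{cor}(a) for simple spectra, and continuity gives the general case.

For (b), set $\btt=\bt$, so that $\mathcal{B}(F,G)=F(\bt)G(\bt)$, and drop $\bt$ from the notation. Apply \eqref{exchange} to $\bnu\cup\bl$ and $\bnu\cup\bmu$, with $\bnu$ generic. The terms that move an entry of $\bnu$ have coefficient zero. In the other coefficients the factors involving $\bnu$ cancel. Therefore
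\begin{align}
\frac{1-(-1)^{N+M}}2\,Z(\bnu\cup\bl)Z(\bnu\cup\bmu)={}&\sum_pc_p(\bl,\bmu)\,Z(\bnu\cup\bl\setminus\lambda_p)\,Z(\bnu\cup\bmu\cup\lambda_p)\nonumber\\
&+\sum_qc_q(\bmu,\bl)\,Z(\bnu\cup\bl\cup\mu_q)\,Z(\bnu\cup\bmu\setminus\mu_q).\label{background}
\end{align}
By continuity this holds for every spectrum $\bnu$. Part (b) now follows from the next lemma, with $G(J)=Z(\bnu\cup\bl_J)$.

\begin{Lemma}\label{lem:Pf}
Let $z_1,\dots,z_n$ be non-zero reals with distinct absolute values. Let $G(J)$, $J\subseteq[n]$, be elements of a commutative $\mathbb{C}$-algebra such that, for all disjoint $J$, $J'$,
\begin{align}
\frac{1-(-1)^{|J|+|J'|}}2\,G(J)G(J')={}&\sum_{p\in J}c_p(\bz_J,\bz_{J'})\,G(J\setminus p)\,G(J'\cup p)\nonumber\\
&+\sum_{q\in J'}c_q(\bz_{J'},\bz_J)\,G(J\cup q)\,G(J'\setminus q).\label{Grel}
\end{align}
Then $G(\varnothing)^{\lceil n/2\rceil-1}P(\bz)G([n])=\Pf A$, where $A_{ij}=P(z_i,z_j)G(\{i,j\})$, and $A_{0j}=G(\{j\})$ is added for odd $n$.
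\end{Lemma}

\begin{proof}
Put $\hat G(J)=P(\bz_J)G(J)$, with $J$ in increasing order. For even $n$ take $J=\{2,\dots,n\}$ and $J'=\{1\}$. Then
\[
c_1(\bz_{J'},\bz_J)=-\frac{P(\bz)}{P(\bz_J)},\qquad c_p(\bz_J,\bz_{J'})=(-1)^p\,\frac{P(z_1,z_p)P(\bz_{J\setminus p})}{P(\bz_J)},
\]
and \eqref{Grel} becomes $G(\varnothing)\hat G([n])=\sum_{p\geq2}(-1)^pA_{1p}\,\hat G([n]\setminus\{1,p\})$. For odd $n$, the choice $J=[n]$, $J'=\varnothing$ gives in the same way $G(\varnothing)\hat G([n])=\sum_{p\geq1}(-1)^{p-1}A_{0p}\,\hat G([n]\setminus p)$. These are the expansions of $\Pf A$ along its first row. The claim follows by induction from the trivial cases $n=1,2$.
\end{proof}

\section{Proof of Theorem~\ref{th:2BKP}}\label{S3}

\subsection{Miwa variables}

Substitute $\bs=\bs(\bl)$ and $\bst=\bs(\bmu)$ in \eqref{2BKP}. Its left-hand side becomes the left-hand side of \eqref{exchange}. Its right-hand side is bilinear in the two copies of $\tau$ and preserves the weight in $(\bs,\bst)$. So it suffices to compute it for two polynomials $F(\bs)$, $G(\bst)$. It is then the residue at $z=0$ of the rational form
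\[
\frac{\dd z}z\prod_i\frac{\lambda_i+z}{\lambda_i-z}\prod_j\frac{\mu_j-z}{\mu_j+z}\;F\bigl(\bs(\bl)-2[z^{-1}]\bigr)\,G\bigl(\bs(\bmu)+2[z^{-1}]\bigr).
\]
The other residues of this form are
\begin{align*}
&-(-1)^{N+M}F(\bs(\bl))\,G(\bs(\bmu))&&\text{at }z=\infty,\\
&-2c_p(\bl,\bmu)\,F(\bs(\bl\setminus\lambda_p))\,G(\bs(\bmu\cup\lambda_p))&&\text{at }z=\lambda_p,\\
&-2c_q(\bmu,\bl)\,F(\bs(\bl\cup\mu_q))\,G(\bs(\bmu\setminus\mu_q))&&\text{at }z=-\mu_q.
\end{align*}
All residues add up to zero, so the substitution turns \eqref{2BKP} into \eqref{exchange}. Power sums in sufficiently many variables are algebraically independent. Hence a polynomial in $\bs,\bst$ that vanishes under all these substitutions is zero. This proves (a).

\subsection{Odd potentials}

In the rest of this section, $\sum_{k\geq1}v_kx^k$ denotes the Taylor series of $V_0$. The asymptotic expansion of $Z(L\bl;\bt)$ is $\hat Z(L\bl;\bt)$, where
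\[
\hat Z(\bl;\bt)=\mathbb{E}\Bigl[\exp\Bigl(\sum_{k\geq1}v_k\Tr H^k+\Tr\xi(\bt,H)\Bigr)\Bigr]
\]
is computed term by term. A term of degree $2d$ in $H$ contributes in degree $-d$ in $\bl$. This is Laplace's method. The region $\Tr H^2\geq\delta$ contributes $O\bigl(L^{N^2/2}\ee^{-\frac\delta2(L\min_i\lambda_i-\lambda_*)}\bigr)$ to each coefficient. On its complement, for small $\delta$ and any $d$, the function $\ee^{\Tr V_0(H)}$ differs from its expansion truncated below degree $2d$ by $O\bigl((\Tr H^2)^d\bigr)$. The Gaussian mean of this error is $O(L^{-d})$.

We use the following theorem \cite{Kon,DIZ}, of which an explicit version is recalled in \cite[Section~4.2]{BW}.
\begin{itemize}
\item[(K)] For odd $k_1,\dots,k_n$, the mean $\mathbb{E}\bigl[\prod_i\Tr H^{k_i}\bigr]$ is a polynomial in $\bs(\bl)$ with coefficients independent of $N$. It is homogeneous of weight $\frac12\sum_ik_i$.
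\end{itemize}
Assume (i). Then only odd traces occur in $\hat Z$, and finitely many terms contribute in each weight. By (K), $\hat Z(\bl;\bt)=\tau(\bt,\bs(\bl))$ for a series $\tau$ independent of $N$. Apply Theorem~\ref{th:main} to $(L\bl,L\bmu)$ and expand in $1/L$. The coefficients $c_p$ do not depend on $L$, so $\hat Z$ satisfies \eqref{exchange} in each degree. By (a), $\tau$ is a 2-BKP tau-function. Thus (i) implies (ii).

If (ii) holds, then $\tau(\mathbf{0},\mathbf{0})=1$, and the series $\tau(\bt,\bs)/\tau(\mathbf{0},\bs)$ gives (iii).

\subsection{The obstruction}

Assume (iii) in size $N\geq2$, and suppose that (i) fails. Let $m\geq1$ be minimal with $v_{2m}\neq0$. By (iii), each homogeneous component of $\partial_{t_1}^2\ln\hat Z|_{\bt=0}$ is a polynomial in $\bs(\bl)$. The component of degree $-(m+1)$ is
\[
\sum_{n\geq1}\frac1{n!}\sum_{k_1+\dots+k_n=2m}v_{k_1}\cdots v_{k_n}\,\mathbb{E}_c\bigl[\Tr H,\Tr H,\Tr H^{k_1},\dots,\Tr H^{k_n}\bigr],
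\]
where $\mathbb{E}_c$ denotes joint cumulants. By minimality of $m$, a non-zero term has either only odd $k_i$, or $n=1$ and $k_1=2m$. The terms of the first kind are polynomials in $\bs(\bl)$, by (K). Hence so is
\[
C_m=\mathbb{E}_c\bigl[\Tr H,\Tr H,\Tr H^{2m}\bigr]=\partial_t^2\,\mathbb{E}\bigl[\Tr(H+t\Lambda^{-1})^{2m}\bigr]\Big|_{t=0}.
\]
The second equality holds because weighting the Gaussian law by $\ee^{t\Tr H}$, and normalising, translates it by $t\Lambda^{-1}$.

For $m=1$ we get $C_1=2\Tr\Lambda^{-2}$. The only polynomials of weight $2$ in $\bs(\bl)$ are the multiples of $(\Tr\Lambda^{-1})^2$. As $N\geq2$, this is a contradiction.

Let $m\geq2$. The polynomial $Y(H)=\partial_t^2\Tr(H+t\Lambda^{-1})^{2m}|_{t=0}$ is homogeneous of degree $2m-2$ in $H$. So $C_m=\mathbb{E}[Y]$ is a polynomial in the quantities $2/(\lambda_i+\lambda_j)$, $i\leq j$, of degree at most $m-1$ in $\theta=2/(\lambda_1+\lambda_2)$. The coefficient of $\theta^{m-1}$ is $(m-1)!\,\gamma$, where $\gamma$ is the coefficient of $|H_{12}|^{2m-2}$ in $Y$.

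To find $\gamma$, set all entries of $H$ other than $H_{12}$ and $H_{21}$ to zero. The indices $i\geq3$ contribute a multiple of $t^{2m}$ to the trace, hence nothing to $Y$. So $\gamma$ is a polynomial in $\lambda_1^{-1}$ and $\lambda_2^{-1}$. At $\lambda_2=-\lambda_1$, the square of the remaining $2\times2$ block is scalar, and
\[
Y=\partial_t^2\;2\bigl(|H_{12}|^2+t^2\lambda_1^{-2}\bigr)^m\Big|_{t=0}=4m\,\lambda_1^{-2}\,|H_{12}|^{2m-2}.
\]
Thus the rational function $C_m$ has a pole of order $m-1\geq1$ along $\lambda_1+\lambda_2=0$. It cannot agree on $\mathbb{R}_{>0}^N$ with a polynomial in the $\lambda_i^{-1}$. This contradiction shows that (iii) implies (i).\qed

\section{Proof of Theorem~\ref{th:mixed}}\label{S4}

\subsection{Moving one factor of a wedge product}

In this subsection $\bu$ and $\but$ are single families of times. Put $\varphi_k=\zeta^k\ee^{\xi(\bu,\zeta)}$, $\tilde\varphi_k=\zeta^k\ee^{\xi(\but,\zeta)}$ and
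\[
\Omega_n(\bu)=\varphi_{n-1}\wedge\dots\wedge\varphi_0,\qquad\Omega_0=1,\qquad\Omega_{-1}=0.
\]
This is a formal series with coefficients in $\bigwedge^n\mathbb{C}[\zeta]$. Let $\Omega_n^{(p)}(\bu)$ be the same product without its $p$-th factor $\varphi_{n-p}$. The next lemma is a finite form of the boson--fermion correspondence.

\begin{Lemma}\label{lem:wedge}
For $n,m\geq0$,
\begin{multline*}
\sum_{p=1}^n(-1)^{p-1}\,\Omega_n^{(p)}(\bu)\otimes\bigl(\varphi_{n-p}\wedge\Omega_m(\but)\bigr)\\
=\Res\dd z\,z^{n-m-2}\,\ee^{\xi(\bu-\but,z)}\,\Omega_{n-1}\bigl(\bu-\{z^{-1}\}\bigr)\otimes\Omega_{m+1}\bigl(\but+\{z^{-1}\}\bigr).
\end{multline*}
\end{Lemma}

\begin{proof}
We may assume $n\geq1$. A shift of the times by $\mp\{z^{-1}\}$ multiplies each $\varphi_k$ by $(1-\zeta/z)^{\pm1}$. From $\varphi_{k+1}-z\varphi_k=(\zeta-z)\varphi_k$ we get
\[
\Omega_n(\bu)=(\zeta-z)\varphi_{n-2}\wedge\dots\wedge(\zeta-z)\varphi_0\wedge\varphi_0.
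\]
Contracting both expressions for $\Omega_n(\bu)$ with the evaluation at $\zeta=z$ yields
\begin{equation}\label{remove}
\sum_{p=1}^n(-1)^{p-1}\varphi_{n-p}(z)\,\Omega_n^{(p)}(\bu)=z^{n-1}\ee^{\xi(\bu,z)}\,\Omega_{n-1}\bigl(\bu-\{z^{-1}\}\bigr).
\end{equation}
Next, the series $\psi_k=\tilde\varphi_k/(1-\zeta/z)=\sum_{j\geq0}z^{-j}\tilde\varphi_{k+j}$ satisfy $\psi_k-z^{-1}\psi_{k+1}=\tilde\varphi_k$. So $\Omega_{m+1}(\but+\{z^{-1}\})=\psi_m\wedge\Omega_m(\but)$. It follows that
\begin{equation}\label{insert}
\chi\wedge\Omega_m(\but)=\Res\dd z\,\chi(z)\,z^{-m-1}\ee^{-\xi(\but,z)}\,\Omega_{m+1}\bigl(\but+\{z^{-1}\}\bigr)
\end{equation}
for $\chi=\tilde\varphi_k$, $k\geq0$, both sides being zero if $k<m$. By linearity, \eqref{insert} holds for $\chi=\varphi_l=\sum_jh_j(\bu-\but)\tilde\varphi_{l+j}$. Insert it in the left-hand side of the lemma and sum over $p$ with \eqref{remove}.
\end{proof}

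\subsection{The bilinear equation}

The linear map $\iota_\alpha\colon\mathbb{C}[\zeta]\to\mathcal{F}$, $\zeta^k\mapsto\kappa_kx^{2k}\ee^{-\frac12a_\alpha x^2}$, sends $\zeta^k\ee^{\xi(\bu^\alpha,\zeta)}$ to $f_{\alpha,k}$. Viewing $T$ as a linear form on the exterior algebra of $\mathcal{F}$, we have
\[
\tau_{\bn}(\bt,\bu)=T\bigl(\iota_1\Omega_{n_1}(\bu^1)\wedge\dots\wedge\iota_r\Omega_{n_r}(\bu^r);\bt\bigr).
\]
Lemma~\ref{lem:T} is multilinear. It therefore applies, coefficient by coefficient, to the lists $\bff$ and $\bg$ that define $\tau_{\bn}(\cdot,\bu)$ and $\tau_{\bmm}(\cdot,\but)$.

Consider the terms of the first sum in \eqref{Texchange} for which $f_p$ lies in block $\alpha$. Counting $p$ from the start of this block produces the sign $(-1)^{n_1+\dots+n_{\alpha-1}}$. Moving $f_p$ to the start of block $\alpha$ of $\bg$ produces $(-1)^{m_1+\dots+m_{\alpha-1}}$. Lemma~\ref{lem:wedge} then turns these terms into the term of \eqref{mixed} with index $\alpha$ and upper signs. Exchanging the two copies, the second sum gives the terms with lower signs. This proves \eqref{mixed}.

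\subsection{Identification with the matrix integral}

Identify $\chi_1\wedge\dots\wedge\chi_n$ with $\det(\chi_i(\zeta_j))$. Then $\Omega_n(\bu^\alpha)$ becomes $\prod_{i<j}(\zeta_i-\zeta_j)\prod_j\ee^{\xi(\bu^\alpha,\zeta_j)}$. For $u_k^\alpha=\frac1k\sum_{i=1}^n\epsilon_i^k$, Cauchy's determinant formula reads
\[
\frac1{1-\epsilon_1\zeta}\wedge\dots\wedge\frac1{1-\epsilon_n\zeta}=\prod_{i<j}(\epsilon_i-\epsilon_j)\;\Omega_n(\bu^\alpha).
\]
If $\kappa_k=1/(2^kk!)$, the map $\iota_\alpha$ sends $(1-\epsilon\zeta)^{-1}$ to the Taylor series in $\epsilon$ of $\ee^{-\frac12(a_\alpha-\epsilon)x^2}$. So the Taylor series of \eqref{HCIZ} is $\tau_{\bn}\prod_\alpha\prod_{i<j}(\epsilon_{\alpha,i}-\epsilon_{\alpha,j})$. The last product consists of the factors $\lambda_j-\lambda_i$ with $i<j$ in the same block. Cancelling it proves (a).

The substitution in (a) loses no information. By the Cauchy identity, $\Omega_n(\bu^\alpha)$ involves only Schur polynomials with at most $n$ rows, and these remain linearly independent in $n$ variables.

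In case (b) we have $f_{\alpha,k}=x^{2k}\ee^{-\frac12a_\alpha x^2}\ee^{\sum_jt_{2j}x^{2j}}$. Absorb the last factor into the potential. What remains is $2^kk!$ times the function $f_{\alpha,k}$ of case (a) at $\bu=0$. So (b) is the constant term of (a) for the new potential.\qed

\section{Proof of Theorem~\ref{th:corr}}\label{S5}

\subsection{Negative multiplicities}

Regard $\bnu$ in \eqref{background} as a measure with fixed finite support. Each coefficient of the identity is a polynomial in the masses, and it holds when these are non-negative integers. So \eqref{background} holds when $\bnu$ is any finitely supported complex measure on $\mathbb{R}_{>0}$.

Put $G(J)=Z\bigl(\rho+\sum_{i\in J}\hat\delta_{z_i}\bigr)$. Given disjoint $J$, $J'$, split them into $J_\pm$, $J'_\pm$ according to the sign of $z_i$. Apply \eqref{background} with
\[
\bnu=\rho-\sum_{i\in J_-\cup J'_-}\delta_{|z_i|},\qquad\bl=(|z_i|)_{i\in J_+\cup J'_-},\qquad\bmu=(|z_i|)_{i\in J'_+\cup J_-}.
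\]
Then $Z(\bnu\cup\bl)=G(J)$ and $Z(\bnu\cup\bmu)=G(J')$. Moving $|z_p|$ between $\bl$ and $\bmu$ amounts to moving $p$ between $J$ and $J'$. The coefficient of this move in \eqref{background} is $\prod_{i\neq p}\frac{y_i+y_p}{y_i-y_p}$, where $\by=(\bl,-\bmu)$. Its coefficient in \eqref{Grel} is the same product for $\by=(\bz_J,-\bz_{J'})$. These two families $\by$ coincide. Thus $G$ satisfies \eqref{Grel}, and Lemma~\ref{lem:Pf} gives \eqref{Fay}.

\subsection{Sum over cycles}

Apply \eqref{Fay} to the $2n$ points $w_{1,+},w_{1,-},\dots,w_{n,+},w_{n,-}$, where $w_{i,+}=\lambda_i+\epsilon_i$, $w_{i,-}=-\lambda_i$ and the $\epsilon_i\neq0$ are small. Put $\rho_i=\delta_{\lambda_i+\epsilon_i}-\delta_{\lambda_i}$. Write the matrix in \eqref{Fay} as $A+B$, where $A$ consists of the $n$ diagonal blocks of size $2$. The upper right entry of the $i$-th block is
\[
k_i=\frac{2\lambda_i+\epsilon_i}{\epsilon_i}\,\frac{Z(\rho+\rho_i)}{Z(\rho)},\qquad\text{so that}\qquad\frac1{k_i}=\frac{\epsilon_i}{2\lambda_i}+O(\epsilon_i^2).
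\]
Divide \eqref{Fay} by $\Pf A=\prod_ik_i$ and take the logarithm. As series in the $\epsilon_i$ and the $v_k$,
\begin{multline}\label{log}
\ln\frac{Z(\rho+\sum_i\rho_i)}{Z(\rho)}-\sum_i\ln\frac{Z(\rho+\rho_i)}{Z(\rho)}
+\sum_{i<j}\ln\frac{P(\lambda_i+\epsilon_i,\lambda_j+\epsilon_j)\,P(\lambda_i,\lambda_j)}{P(\lambda_i+\epsilon_i,\lambda_j)\,P(\lambda_i,\lambda_j+\epsilon_j)}\\
=\tfrac12\Tr\ln\bigl(1+A^{-1}B\bigr).
\end{multline}
We extract the coefficient of $\epsilon_1\cdots\epsilon_n$. Integration against $\rho_i$ acts as $\epsilon_i\partial_{\lambda_i}+O(\epsilon_i^2)$, so the first term gives $W_n$. The second term gives nothing, since $n\geq2$. The third contributes only for $n=2$, by $\partial_{\lambda_1}\partial_{\lambda_2}\ln|P(\lambda_1,\lambda_2)|=(\lambda_1-\lambda_2)^{-2}+(\lambda_1+\lambda_2)^{-2}$.

On the right-hand side, the diagonal blocks of $A^{-1}B$ vanish. For $i\neq j$ and signs $e,e'$,
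\[
(A^{-1}B)_{(i,-e),(j,-e')}=\frac e{k_i}\,\mathcal{K}(w_{i,e},w_{j,-e'})=\epsilon_i\Bigl(\frac{\mathcal{K}(e\lambda_i,-e'\lambda_j)}{2e\lambda_i}+O(\epsilon_i,\epsilon_j)\Bigr).
\]
A term of $\Tr(A^{-1}B)^l$ that visits the blocks $i_1,\dots,i_l$ is divisible by $\epsilon_{i_1}\cdots\epsilon_{i_l}$ and depends on no other $\epsilon_j$. It contributes only if it visits every block exactly once. Then $l=n$, and each $n$-cycle arises $n$ times with the factor $(-1)^{n-1}/(2n)$. This proves \eqref{cycles}.\qed

\section{Comments}\label{S6}

\subsection{Earlier work on the model}

The closest earlier work is \cite{BW}. We have taken from it the eigenvalue integral, the use of divided differences and the residue identity behind Lemma~\ref{lem:res}. There the two sums of \eqref{rational} are error terms, shown to integrate to zero when the two external matrices coincide. The point of Theorem~\ref{th:main} is that, for different external matrices, they integrate to partition functions of neighbouring sizes. The implication from (i) to (ii) in Theorem~\ref{th:2BKP} can also be obtained by shifting the times in \cite[Theorem~4.1]{BW}. What is new in part (b) is the converse.

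A Pfaffian expression for the quartic model in even size also appears in \cite[Appendix~B]{GS}. A Fock space realisation of the partition function for arbitrary potential, based on the character expansion, is given in \cite{HLW}.

\subsection{Hierarchies and methods}

The passage from bilinear residue equations to difference equations, used in Section~\ref{S3}, goes back to Miwa \cite{Miwa}. The relations \eqref{Grel} are classical Pfaffian identities, see \cite{Knuth}. The step from a Pfaffian to a sum over cycles and signs was carried out for BKP tau-functions by Wang and Yang \cite{WY}. In Theorem~\ref{th:corr}, the new statement is that \eqref{Fay} holds for every potential.

For the linear coupling $\Tr\Lambda H$, the partition function is a KP tau-function of the power sums of $\Lambda$ \cite{Wang}, and multi-component KP appears with one component for each distinct eigenvalue \cite{AvMV}. Parts (a) and (b) of Theorem~\ref{th:mixed} are modelled on these two results. Orlov, Shiota and Takasaki \cite{OST} showed that Schur function series with Pfaffian coefficients, and integrals of a Pfaffian against a Vandermonde determinant, are large BKP tau-functions. They also consider tau-functions of mixed type. The case $r=1$, $\btt=\bt$ of Theorem~\ref{th:mixed} belongs to their class once Corollary~\ref{cor}(b) is known. The first Hirota equation displayed after Theorem~\ref{th:mixed} is the Toda equation of BKP type \cite{HIT}.

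\subsection{Odd and general potentials}

For odd $k$ we have $\int\lambda^{-k}\,\dd\hat\delta_z(\lambda)=z^{-k}$, whatever the sign of $z$. So for an odd potential, removing an eigenvalue $\lambda$ is the analytic continuation of adding an eigenvalue $-\lambda$, and \eqref{Fay} is the usual addition formula of a BKP tau-function in $\bs$. For a general potential these two operations differ, but \eqref{Fay} still holds. They are the two signs in the charged part of \eqref{mixed}.

\subsection{Topological recursion}

We do not prove that the correlators obey blobbed topological recursion, a question raised in \cite[Section~4.4]{BW}, nor the all-genus solution of the quartic model conjectured in \cite{HLW}. Theorem~\ref{th:corr} is independent of both. It reduces the computation of all $W_n$ with $n\geq2$ to that of $\mathcal{K}$. The analytic continuation of this kernel to the spectral curve is not addressed here.

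\end{document}
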